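\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\Dic{{\rm Dic}}
\def\Sym{{\rm Sym}}
\def\fix{{\rm fix}}
\def\eps{\varepsilon}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\title[All CI-groups for ternary structures]{The classification of CI-groups with respect to ternary relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite CI-groups with respect to ternary relational structures. The same method shows that the dicyclic group of order $4m$ is a CI-group with respect to digraphs for every odd square-free $m$. This settles the remaining case, $3\mid m$, of a conjecture of P\'alfy.
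\end{abstract}

\maketitle

\section{Introduction}

In 1967 \'Ad\'am \cite{Adam} asked whether isomorphic circulant graphs are always related by a multiplier. Babai \cite{Babai} extended the question to arbitrary groups and combinatorial objects, and we study it for relational structures. An {\bf $s$-ary relational structure} on a set $X$ is an indexed family of subsets of $X^s$, and isomorphisms respect the indices. This is the setting of \cite{DMMS}; in \cite{DS} these are called colour structures. A structure on a finite group $R$ is a {\bf Cayley structure} if it is invariant under left multiplication. We call $R$ a {\bf CI-group with respect to $s$-ary relational structures} if any two isomorphic Cayley $s$-ary structures on $R$ are mapped one to the other by an automorphism of $R$.

The property becomes stronger as $s$ grows. For $s=2$ it implies that $R$ is a CI-group with respect to digraphs (a {\bf DCI-group}), and the classification of these groups is open. For $s\ge4$ the answer has long been known. Here $\varphi$ is Euler's function.

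\begin{thrm}[P\'alfy \cite{Palfy}]\label{palfy}
Let $s\ge 4$. A group of order $n$ is a CI-group with respect to $s$-ary relational structures if and only if $n=4$ or $\gcd(n,\varphi(n))=1$.
\end{thrm}

This paper settles the case $s=3$. For odd $m\ge1$ we write $D_{2m}=\Z_m\rtimes\Z_2$ and $\Dic_{4m}=\Z_m\rtimes\Z_4$, where the generator of the second factor inverts $\Z_m$. In particular $D_2=\Z_2$ and $\Dic_4=\Z_4$.

Babai \cite{Babai} proved the ternary CI property for $D_{2p}$ with $p$ prime. Dobson \cite{Dobson2003} reduced the problem to a list of candidates and verified many of those with cyclic Sylow $2$-subgroups. Spiga \cite{Spiga} excluded $\Z_3\times Q_8$. The groups $\Z_p\times\Z_2^2$ and $\Z_p\times\Z_2^3$ were settled by Dobson \cite{Dobson2010} and by Dobson and Spiga \cite{DS}, who also showed by computer that $\Z_2^4$ has the property and that $\Z_2^5$ does not. The closest earlier result is the following.

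\begin{thrm}[Dobson, Morris, Muzychuk and Spiga {\cite[Corollaries 6.2 and 7.7]{DMMS}}]\label{dmms}
Let $n=km$ be odd. With respect to ternary relational structures, $\Z_k\times D_{2m}$ is a CI-group if and only if $\gcd(n,\varphi(n))=1$. If $3\nmid m$, then $\Z_k\times\Dic_{4m}$ is a CI-group if and only if $\gcd(n,\varphi(n))=1$ and every prime divisor of $n$ is congruent to $3$ modulo $4$.
\end{thrm}

What remained were the groups $\Z_k\times\Dic_{4m}$ with $3\mid m$, the groups $\Z_n\times Q_8$, and most of the groups $\Z_n\times\Z_2^d$ with $2\le d\le4$. Our first main result is the complete classification.

\begin{thrm}\label{main}
A finite group is a CI-group with respect to ternary relational structures if and only if it is isomorphic to one of the following, where $n=km$ is odd and $\gcd(n,\varphi(n))=1$:
\begin{enumerate}
\item\label{m1} $\Z_n$ or $\Z_k\times D_{2m}$;
\item\label{m2} $\Z_k\times\Dic_{4m}$, where every prime divisor of $n$ is congruent to $3$ modulo $4$, and either $3\nmid m$ or $m=3$;
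\item\label{m3} $\Z_n\times\Z_2^2$, where $3\nmid n$ and $n$ has at most two prime divisors;
\item\label{m4} $\Z_n\times\Z_2^3$, where $n=1$ or $n$ is a prime other than $3$ and $7$;
\item\label{m5} $\Z_n\times Q_8$, where $n=1$ or $n>3$ is a prime congruent to $3$ modulo $4$;
\item\label{m6} $\Z_2^4$.
\end{enumerate}
\end{thrm}

The new positive families are $\Z_k\times\Dic_{12}$, $\Z_{pq}\times\Z_2^2$ and $\Z_p\times Q_8$. (The last was shown to be a DCI-group by Somlai \cite{Somlai}.) All the other remaining candidates fail, because of the obstructions in Proposition~\ref{new}. For instance, $\Z_{11}\times\Dic_{12}$ has the property and $\Dic_{132}$ does not. The bounds on the number of prime divisors in parts \eqref{m3}--\eqref{m6} have no counterpart in Theorems~\ref{palfy} and~\ref{dmms}.

Our second main result concerns binary structures, where no arithmetic condition is needed beyond square-freeness.

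\begin{thrm}\label{binary}
If $km$ is odd and square-free, then $\Z_k\times D_{2m}$ and $\Z_k\times\Dic_{4m}$ are CI-groups with respect to binary relational structures. In particular they are DCI-groups.
\end{thrm}

For digraphs, the case $m=1$ is due to Muzychuk \cite{Muz1,Muz2}, and $D_{2m}$ is due to Kov\'acs and Somlai \cite{KS}. P\'alfy \cite[Conjecture 2]{Palfy2026} conjectured that $\Dic_{4m}$ is a DCI-group for all odd square-free $m$. Dobson and Morris \cite{DM} recently proved this for $3\nmid m$, and also treated direct products with cyclic groups. The new part of Theorem~\ref{binary} is the dicyclic case with $3\mid m$, which completes the proof of the conjecture.

We first find block systems, following the strategy of \cite{Palfy} and \cite{DMMS}. We then turn the conjugacy problem into a question about a character of a point stabiliser. The proofs use no computer calculation and do not rely on Theorem~\ref{dmms} or on the earlier lists of candidates. They depend on the classification of finite simple groups through Theorems~\ref{palfy} and~\ref{limuller}.

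\section{Preliminaries}

Permutations act on the left. Let $G\le\Sym(X)$ be transitive with a block system $\B$, and let $B\in\B$. We write $G^\B$ for the group induced on $\B$, $\fix_G(\B)$ for the kernel of this action, and $G_{\{B\}}^B$ for the group induced on $B$ by its setwise stabiliser. A block system is {\bf minimal} if it is minimal among those that do not consist of singletons; it may be $\{X\}$. A Sylow $p$-subgroup of $R$ is denoted by $R_p$.

The {\bf $s$-closure} $G^{(s)}$ consists of the permutations that agree on any $s$ points with some element of $G$. For $s\ge2$ it preserves every block system of $G$. The automorphism groups of $s$-ary relational structures are exactly the groups with $G=G^{(s)}$, so Babai's criterion reads as follows.

\begin{lem}[Babai \cite{Babai}]\label{babai}
A group is a CI-group with respect to $s$-ary relational structures if and only if any two regular subgroups $R,T\le\Sym(X)$ isomorphic to it are conjugate in $\sg{R,T}^{(s)}$.
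\end{lem}

Taking $s$ large, we obtain the form in which Theorem~\ref{palfy} will be used: if $\gcd(c,\varphi(c))=1$, then any two regular cyclic groups on a set of size $c$ are conjugate in the group they generate.

\begin{defin}
A pair $(R,T)$ of permutation groups is {\bf reduced} if $\sg{R,gTg^{-1}}=\sg{R,T}$ for every $g\in\sg{R,T}$.
\end{defin}

Any pair becomes reduced when $T$ is replaced by a conjugate in $\sg{R,T}$ that minimises $|\sg{R,T}|$. Thus it suffices to check Lemma~\ref{babai} for reduced pairs. Let $(R,T)$ be a reduced pair of transitive groups, and put $G=\sg{R,T}$. We use the following facts without comment.
\begin{itemize}
\item Replacing $T$ by a conjugate in $G$ gives a reduced pair generating the same group.
\item The pair $(R^\B,T^\B)$ is reduced for every block system $\B$ of $G$.
\item If a normal subgroup of $R$ and a normal subgroup of a $G$-conjugate of $T$ have the same orbits, then these orbits form a block system of $G$.
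\item If $R$ and $T$ are $2$-groups, then so is $G$, by Sylow's theorem.
\end{itemize}

\begin{defin}
Let $\M_0$ be the class of groups $\Z_{km}$, $\Z_k\times D_{2m}$ and $\Z_k\times\Dic_{4m}$ with $km$ odd and square-free. Let $\M$ consist of $\M_0$ and the groups in Theorem~\ref{main}\,\eqref{m3}--\eqref{m6}.
\end{defin}

Both classes are closed under subgroups and quotients. A group in $\M$ has a normal cyclic Hall subgroup of odd order with $2$-power index, and it is abelian or has a cyclic subgroup of index $2$.

The next statement is what remains of \cite[Theorem 1.1]{Li} and \cite[Theorem 3.3]{Muller} when degrees that are primes or perfect powers are discarded.

\begin{thrm}[Li; M\"uller]\label{limuller}
Let $J$ be primitive of degree $b$, where $b$ is neither a prime nor a perfect power. Suppose that $J$ contains a regular abelian subgroup or an element with two cycles of length $b/2$. Then one of the following holds:
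\begin{itemize}
\item $A_b\le J$;
\item ${\rm PSL}_d(q)\le J\le{\rm P\Gamma L}_d(q)$ and $b=(q^d-1)/(q-1)$;
\item $(b,{\rm Soc}\,J)$ is $(10,A_5)$, $(12,M_{12})$, $(22,M_{22})$ or $(24,M_{24})$.
\end{itemize}
\end{thrm}

\section{Block systems}

The first three results of this section are versions of \cite[Proposition 3.5, Proposition 5.1 and Theorem 5.4]{DMMS}, adapted to the class $\M$. We include proofs, and then determine the exceptional configuration explicitly.

\begin{lem}\label{primitive}
Let $J$ be primitive of degree $b$, not a power of $2$, with a regular subgroup in $\M$. Then $A_b\le J$, or there is an odd prime $r\mid b$ with $r^2\nmid|J|$.
\end{lem}

\begin{proof}
If $b$ is prime, take $r=b$. Otherwise Theorem~\ref{limuller} applies. For $b=10$ or $22$ in its last case, take $r=5$ or $11$. No group in $\M$ has order $24$. A regular group of order $12$ in $\M$ has a cyclic Sylow $2$-subgroup, so it contains an odd permutation and does not lie in $M_{12}$.

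In the projective case write $q=\ell^f$ with $\ell$ prime. By Zsigmondy's theorem, there is a prime $r$ modulo which $\ell$ has order $fd$, unless $b=\ell+1$ is a power of $2$ or $q^d=64$. The first exception is excluded by hypothesis. In the second, $b\in\{9,21,63\}$, so $b=21$ and we take $r=7$. Otherwise $r\equiv1\pmod{fd}$ is odd, and it divides neither $f$ nor any $q^i-1$ with $0<i<d$. Hence $|{\rm P\Gamma L}_d(q)|$ and $b$ have the same $r$-part, which is $r$.
\end{proof}

In the rest of this section, $(R,T)$ is a reduced pair of isomorphic regular groups in $\M$, and $G=\sg{R,T}$.

\begin{lem}\label{refine}
Let $\B$ be a block system of $G$ with blocks of size $b$, and let $J=G_{\{B\}}^B$.
\begin{enumerate}
\item\label{r1} Let $r\mid b$ be an odd prime. Then $R_r,T_r\le\fix_G(\B)$. If $b<r^2$ or $r^2\nmid|J|$, then $\B$ is refined by a block system with blocks of size $r$.
\item\label{r2} Suppose that $b\ge6$ and $A_b\le J$. Let $\sg\rho\trianglelefteq R$ and $\sg\tau\trianglelefteq T$ have the same prime order $r<b$, fix every block, and induce even permutations on it. Then $\B$ is not minimal.
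\item\label{r3} If $\B$ is minimal, then $b$ is an odd prime or a power of $2$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{r1} The orbits of the normal subgroup $R_r$ on $\B$ have equal length, and $r\nmid|\B|$. So $R_r$, and likewise $T_r$, lies in $\fix_G(\B)$. After conjugating $T$, both lie in one Sylow $r$-subgroup of $\fix_G(\B)$. By hypothesis its orbits have length at most $r$, so $R_r$ and $T_r$ have the same orbits.

\eqref{r2} Let $K\trianglelefteq G$ consist of the elements that fix every block and are even on it. Since $\rho\in K$, the group $K$ induces $A_b$ on each block. By Scott's lemma on subdirect products of simple groups \cite{Scott}, $K=K_1\times\dots\times K_u$, where the $K_i$ have disjoint supports and $K_i$ acts faithfully as $A_b$ on each block in its support. On such a block, $\rho$ and $\tau$ both have $b/r>1$ cycles of length $r$, so they are conjugate in $A_b$. Thus they are conjugate in $K$, and the orbits of $\sg\rho$ form a block system of $G$.

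\eqref{r3} The group $J$ is primitive and contains the regular group $R_{\{B\}}^B\in\M$. If $b$ is neither an odd prime nor a power of $2$, then Lemma~\ref{primitive} and parts \eqref{r1} and \eqref{r2} contradict minimality.
\end{proof}

\begin{prop}\label{tower}
Suppose that the largest prime divisor $p$ of $|R|$ is odd. Then $G$ has blocks of size $p$, or $R\cong\Dic_{12}$ and $G$ has blocks of size $4$.
\end{prop}

\begin{proof}
We use induction on $|R|$. Let $\B$ be a minimal block system, with blocks of size $b$. We may assume that $b\ne p$, so $b$ is a smaller odd prime or a power of $2$.

We claim that $G$ has blocks of size $bp$. If $b=|R_2|$, then the odd order Hall subgroups of $R$ and $T$ act on $\B$ as regular cyclic groups. Make this pair reduced and apply induction. Then $R_p$ and a conjugate of $T_p$ have the same orbits on $\B$, which gives the claim. If $b\neq|R_2|$, inspection of $\M$ shows that the subgroups of order $b$ are normal and that the corresponding quotients are isomorphic to each other and not to $\Dic_{12}$. The claim then follows by induction applied to $(R^\B,T^\B)$.

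If $b<p$, Lemma~\ref{refine}\,\eqref{r1} now gives blocks of size $p$. If $b>p$, then $b=|R_2|$ and $R$ is one of
\[
\Dic_{12},\qquad \Z_{12},\qquad \Z_7\times Q_8,\qquad \Z_5\times\Z_2^3.
\]
The first is the stated exception. In the other cases $R_2,T_2\le\fix_G(\B)$.

For $\Z_{12}$ and $\Z_7\times Q_8$, conjugate $T$ so that $\sg{R_2,T_2}$ is a $2$-group. The group that it induces on a block $B$ has a central involution. This involution centralises the regular groups $R_2^B$ and $T_2^B$, so it is the unique involution of each. Hence $R$ and $T$ share a central involution, contrary to the minimality of $\B$.

For $\Z_5\times\Z_2^3$, put $J=G_{\{B\}}^B$. If $5\mid|J|$, then $J$ contains a $5$-cycle, so $A_8\le J$ by Jordan's theorem \cite[Theorem 3.3E]{DixonM}. This contradicts Lemma~\ref{refine}\,\eqref{r2} with $r=2$. So $R_5$ and $T_5$ are Sylow subgroups of $G\le J\wr S_5$, and are conjugate.
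\end{proof}

We now describe the exception. Let $\alpha$ generate $\F_4^*$ and put $Y=\Z_3\times\F_4$. A function $w\colon\Z_3\to\F_4$ acts on $Y$ by $(i,x)\mapsto(i,x+w(i))$. For $j=0,1$, let $W_j$ be the group of functions $i\mapsto u\alpha^{ji}$ with $u\in\F_4$. Define
\begin{gather*}
\rho(i,x)=(i+1,x),\qquad\hat\alpha(i,x)=(i,\alpha x),\qquad\sigma(i,x)=(-i,x^2),\\
y(i,x)=(-i,x^2+\alpha),\qquad\iota(i,x)=(-i,\alpha^{-i}x),
\end{gather*}
and set
\[
H_0=(W_0+W_1)\rtimes\sg{\rho,\hat\alpha},\quad H=H_0\rtimes\sg\sigma,\quad R^*=\sg{\rho,y},\quad T^*=\iota R^*\iota^{-1}.
\]
Identify $(i,x)$ with the map $t\mapsto\alpha^it+x$, and so $Y$ with ${\rm AGL}_1(4)=A_4$. Then $H_0$ is generated by the left and right multiplications of $A_4$, the map $\sigma$ is conjugation by the transposition $t\mapsto t^2$, and $\iota$ is inversion.

It follows that $\iota$ normalises $H$ and interchanges its normal subgroups $W_0$ and $W_1$. The groups $R^*$ and $T^*$ are regular subgroups of $H$ isomorphic to $\Dic_{12}$. They are not conjugate in $H$, since their involutions lie in $W_0$ and $W_1$ respectively. The stabiliser $H_e$ of the identity $e=(0,0)$ is $S_4$, acting by conjugation. Hence the only nontrivial block system of $H$ consists of the three cosets $\{i\}\times\F_4$ of the Klein subgroup.

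\begin{lem}\label{twelve}
Suppose that $R\cong\Dic_{12}$ and that $G$ has no blocks of size $3$. Then the points can be labelled so that $G=H$, $R=R^*$, and $T$ is conjugate in $H$ to $T^*$.
\end{lem}

\begin{proof}
By Proposition~\ref{tower} there are three blocks of size $4$. The central involutions $z\in R$ and $z'\in T$ fix each of them. Conjugate $T$ so that $Q=\sg{R_3,T_3}$ is a $3$-group. The stabiliser in $Q$ of a block fixes a point of that block. Label the block by $\F_4$ so that this point is $0$ and $z(0)=1$, and transport the labels by a generator $\rho$ of $R_3$. Then $z(i,x)=(i,x+1)$. Moreover, every element of $Q$ is the product of a power of $\rho$ and a \emph{diagonal} map $(i,x)\mapsto(i,m_ix)$. Since $R_3\ne T_3$, the diagonal maps in $Q$ form a nontrivial normal subgroup, which meets the centre of $Q$. Thus $\hat\alpha\in Q$.

There are two $4$-cycles on $\F_4$ with square $x\mapsto x+1$, and they are mutually inverse. So $R^*$ is the only regular group isomorphic to $\Dic_{12}$ that preserves the blocks and contains $\rho$ and $z$. In particular $R=R^*$. A generator of $T_3$ has the form $(i,x)\mapsto(i+1,\lambda_ix)$ with $\lambda_0\lambda_1\lambda_2=1$. Define a diagonal map $\phi$ by $z'(0,0)=(0,m_0)$ and $m_{i+1}=\lambda_im_i$. Then $\phi^{-1}T\phi$ contains $\rho$ and $z$, so $T=\phi R^*\phi^{-1}$.

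As $G$ contains $z$, $\hat\alpha$ and $y$, it contains $W_0$ and $\sigma$. As $\phi$ commutes with $\hat\alpha$, it likewise contains $\phi W_0\phi^{-1}$ and $\phi\sigma\phi^{-1}$. The element $d=\phi\sigma\phi^{-1}\sigma\in G$ is diagonal and is inverted by $\sigma$, so
\[
(d\phi)\sigma(d\phi)^{-1}=d^3\sigma=\sigma.
\]
Replacing $T$ by $dTd^{-1}$ and $\phi$ by $d\phi$, we may assume that $\phi$ commutes with $\sigma$. This means that $m_{-i}=m_i^2$, that is, $m_i=m_1^i$. Here $m_1\ne1$, since $T\neq R$. The group $R^*$ does not depend on the choice of the generator $\alpha$, so we may take $m_1=\alpha$.

Now $\phi=\iota\nu$, where $\nu(i,x)=(-i,x)$ normalises $R^*$. Hence $T=T^*$ and $G\le H$. Equality holds because $G$ contains $\rho$, $\hat\alpha$, $\sigma$, $W_0$ and $\phi W_0\phi^{-1}=W_1$.
\end{proof}

\begin{lem}\label{invert}
Let $f=\sigma\iota$, and let $a,b\in Y=A_4$. If $a$ and $b$ are distinct involutions, then $f$ agrees on them with $\sigma$. Otherwise $f$ agrees on them with an element of $[H_e,H_e]$.
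\end{lem}

\begin{proof}
The first claim is clear. For the second it suffices to find a transposition that inverts both $a$ and $b$. Two $3$-cycles are inverted by the transposition of two points that both of them move. The elements $(123)$ and $(12)(34)$ are inverted by $(12)$. Up to relabelling, these cover all cases in which $a$ and $b$ are distinct and nontrivial, and the other cases are immediate.
\end{proof}

\section{Some Tools}\label{tools}

Throughout this section $(R,T)$ is a reduced pair of isomorphic regular groups in $\M$, and $G=\sg{R,T}$. Write $R=U_R\rtimes V_R$ and $T=U_T\rtimes V_T$, where $U_R$ and $U_T$ are cyclic Hall subgroups of odd order $c$. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
\gcd(c,\varphi(c))=1,\text{ the orbits of $U_R$ form a block system $\Delta$ of $G$,}\\
\text{and $\bar G=G^\Delta$ is solvable.}
\end{gathered}
\end{equation}
Bars denote the action on $\Delta$, and $\pi$ is the set of prime divisors of $|V_R|$. The blocks in $\Delta$ are also the orbits of $U_T$.

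For each $B\in\Delta$ in turn, Theorem~\ref{palfy} gives an element of $\sg{U_R,U_T}$ that conjugates $U_T^B$ to $U_R^B$. This does not disturb the blocks already treated. So we may assume that $U_R^B=U_T^B$ for all $B$. Then both $R$ and $T$ normalise $\prod_BU_R^B$, and its intersection $N$ with $G$ is an abelian normal subgroup containing $U_R$ and $U_T$. Also $G$ is solvable, as it lies in ${\rm Hol}(\Z_c)\wr\bar G$.

By Hall's theorem we may further assume that $V_R$ and $V_T$ lie in one Hall $\pi$-subgroup $P$. Then $G=N\rtimes P$ and $\bar P=\bar G$. The stabiliser in $P$ of a block acts on it as a group of affine maps of $\Z_c$ of order coprime to $c$, and so fixes a point. Thus $P$ has an orbit that meets every block exactly once.

Identify the point set with $\Delta\times\Z_c$ so that this orbit is $\Delta\times\{0\}$ and a generator of $U_R$ acts by $(\delta,x)\mapsto(\delta,x+1)$. Then $g\in P$ acts by
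\[
g(\delta,x)=(\bar g\delta,\mu(g,\delta)x),
\]
where $\mu(g,\delta)\in\Z_c^*$ and $\mu(gh,\delta)=\mu(g,\bar h\delta)\mu(h,\delta)$. Fix $e\in\Delta$. The map $\mu(\cdot,e)$ is a homomorphism on the stabiliser $P_e$, and in particular is trivial on $[P_e,P_e]$.

We regard $N$ as a group of functions $w\colon\Delta\to\Z_c$, acting by $(\delta,x)\mapsto(\delta,x+w(\delta))$. Conjugation by $g\in P$ is given by
\[
(g\cdot w)(\bar g\delta)=\mu(g,\delta)w(\delta).
\]
The group $U_R$ is generated by the constant function $\mathbf 1$, and $U_T$ is generated by a function $v\colon\Delta\to\Z_c^*$ with $v(e)=1$. The $P$-images of $\mathbf 1$ and $v$ generate $N$.

For $r\in V_R$ let $\eps(r)\in\Z_c^*$ be the power by which $r$ acts on $U_R$, and define $\eps(t)$ for $t\in V_T$ in the same way. Then
\begin{equation}\label{mu}
\mu(r,\delta)=\eps(r),\qquad\mu(t,\delta)=\eps(t)\,v(\bar t\delta)\,v(\delta)^{-1}.
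\end{equation}
If $\eps$ is nontrivial, then its kernel is the unique subgroup of index $2$ in $V_R$, and its other value depends only on the isomorphism type of $R$. Hence every isomorphism $V_R\to V_T$ preserves $\eps$.

For a prime $p\mid c$, let $N_p$ be the reduction of $N$ modulo $p$, so that $N\cong\prod_pN_p$. As is usual in this subject (see, for example, \cite{Dobson2003}), we compare the actions on different blocks.

\begin{defin}
Write $\delta\sim_p\delta'$ if $w(\delta)=w(\delta')$ for every $w\in N_p$.
\end{defin}

Modulo $p$, the function $v$ is constant on the classes of $\sim_p$. Taking $w=g^{-1}\cdot\mathbf 1$ shows that the same holds for every $\mu(g,\cdot)$. It follows that the classes form a block system of $\bar G$.

\begin{defin}
A permutation $f$ of $\Delta$ is {\bf admissible} if $f(e)=e$ and $f\bar Rf^{-1}$ is conjugate to $\bar T$ in $\bar G$.
\end{defin}

Given an admissible $f$, we conjugate $T$ by an element of $P$ to get $f\bar Rf^{-1}=\bar T$, and normalise the new function $v$ by $v(e)=1$. This does not change $N$, $P$, $\mu$ or $\sim_p$. Put
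\begin{equation}\label{gamma}
\gamma(\delta,x)=(f\delta,v(f\delta)x).
\end{equation}
Then $\gamma$ fixes $(e,0)$ and $\gamma U_R\gamma^{-1}=U_T$. By \eqref{mu} also $\gamma V_R\gamma^{-1}=V_T$. So $\gamma R\gamma^{-1}=T$, and the task is to choose $f$ so that $\gamma$ lies in the relevant closure of $G$.

\begin{lem}\label{interpolate}
Let $p\mid c$. Suppose that $V_R$ is an elementary abelian $2$-group, or that $\Z_p^*$ has no $\pi$-elements other than $\pm1$. Then every $\Z_p$-valued function on at most three points of $\Delta$ that is constant on $\sim_p$-classes extends to an element of $N_p$.
\end{lem}

\begin{proof}
We first show that $N_p$ is spanned by functions with values $\pm1$. In the first case, $V_R$ acts on $\Z_p^\Delta$ as on its regular module, twisted by $\eps$. Every submodule is spanned by eigenvectors, and these are multiples of $\pm1$-valued functions.

In the second case, given $g\in P$ and $\delta\in\Delta$, choose $r\in V_R$ with $rg\in P_\delta$. Then $\mu(g,\delta)=\eps(r)^{-1}\mu(rg,\delta)$ is a $\pi$-element. By \eqref{mu}, so are the values of $v$. Hence the $P$-images of $\mathbf 1$ and $v$ take only the values $\pm1$ modulo $p$.

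Since $\mathbf 1\in N_p$ and $p$ is odd, any two inequivalent points are separated by a $\{0,1\}$-valued element of $N_p$. This proves the lemma for two classes. On three pairwise inequivalent points, such a function or its complement is the indicator of one point. Separating the other two points gives the indicator of a second point. These two indicators and $\mathbf 1$ span all functions on the three points.
\end{proof}

\begin{prop}\label{criterion}
Suppose that the hypothesis of Lemma~\ref{interpolate} holds for every prime $p\mid c$. Suppose also that $c$ has at most two prime divisors, or that the block systems of $\bar G$ form a chain. Let $f$ be admissible, and assume that for all $\delta,\delta'\in\Delta$ there is $g\in P_e$ such that
\begin{enumerate}
\item[(a)] $\bar g\delta=f\delta$ and $\bar g\delta'=f\delta'$;
\item[(b)] $\mu(g,e)\equiv1\pmod p$ for every $p\mid c$ such that $e\sim_p\delta$ or $e\sim_p\delta'$.
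\end{enumerate}
Then $R$ and $T$ are conjugate in $G^{(3)}$.
\end{prop}

\begin{proof}
We show that $\gamma\in G^{(3)}$. Take three points $\omega_i=(\delta_i,x_i)$. They can be numbered so that, for every $p\mid c$,
\begin{equation}\label{pivot}
\delta_2\sim_p\delta_3\quad\Longrightarrow\quad\delta_1\sim_p\delta_2.
\end{equation}
Indeed, otherwise each of the three pairs would be equivalent under a relation $\sim_p$ for which the other two pairs are not. This would give three pairwise incomparable relations.

Since $\gamma R=T\gamma$ and $R,T\le G$, we may apply an element of $R$ and assume that $\omega_1=(e,0)$. Choose $g$ for the pair $\delta_2,\delta_3$. Then
\[
g^{-1}\gamma(\omega_i)=(\delta_i,x_i+b_i),\qquad b_i=\bigl(v(\bar g\delta_i)\,\mu(g,\delta_i)^{-1}-1\bigr)x_i.
\]
We have $b_1=0$. If $i>1$ and $\delta_i\sim_pe$, then $v(\bar g\delta_i)\equiv v(e)=1$ and $\mu(g,\delta_i)\equiv\mu(g,e)\equiv1$ modulo $p$, so $b_i\equiv0$. By \eqref{pivot}, the assignment $\delta_i\mapsto b_i \bmod p$ is therefore well defined and constant on $\sim_p$-classes. By Lemma~\ref{interpolate} there is $w\in N$ with $w(\delta_i)=b_i$ for all $i$. Now $gw\in G$ agrees with $\gamma$ on the three points.
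\end{proof}

\section{The Main Result}

\begin{prop}\label{sufficient}
Every group in Theorem~\ref{main} is a CI-group with respect to ternary relational structures.
\end{prop}

\begin{proof}
Let $(R,T)$ be a reduced pair of regular copies of such a group, and let $G=\sg{R,T}$. Apply Proposition~\ref{tower} repeatedly, passing each time to the action on the blocks. We obtain a block system $\Delta$ formed by the orbits of a cyclic normal Hall subgroup $U_R$ of odd order $c$. Either $\bar R$ is a $2$-group, and then so is $\bar G$, or $\bar G=H$ as in Lemma~\ref{twelve}. In both cases \eqref{hyp} holds, and we use the notation of Section~\ref{tools}.

The hypothesis of Lemma~\ref{interpolate} holds for each $p\mid c$. Indeed, if $V_R$ is not elementary abelian, then $p\equiv3\pmod4$. If moreover $V_R\cong\Dic_{12}$, then $3\mid n$, so $3\nmid p-1$.

\medskip\noindent{\bf Case 1.} $|V_R|\le4$.

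A $2$-group of degree at most $4$ has at most one regular subgroup of each isomorphism type. So $\bar R=\bar T=\bar G$. Either this group is cyclic and its block systems form a chain, or we are in Theorem~\ref{main}\,\eqref{m3} and $c$ has at most two prime divisors. Proposition~\ref{criterion} applies with $f=1$ and $g=1$.

\medskip\noindent{\bf Case 2.} $V_R\cong\Dic_{12}$ and $\bar G=H$.

Here $m=3$, so $\eps$ is trivial. The block systems of $H$ form a chain, and $f=\sigma\iota$ is admissible. If $\delta$ and $\delta'$ are not distinct involutions of $A_4$, then Lemma~\ref{invert} gives a suitable $g\in[P_e,P_e]$.

It remains to find $g\in P_e$ with $\bar g=\sigma$ and $\mu(g,e)\equiv1\pmod p$ for all $p\in\pi_0$, where $\pi_0$ is the set of primes $p\mid c$ for which $\sim_p$ is not equality. For $p\in\pi_0$, each set $\{i\}\times\F_4$ lies in one $\sim_p$-class. Let $W$ consist of the elements $h\in P$ that fix these three sets and satisfy $\mu(h,\cdot)\equiv1$ modulo every $p\in\pi_0$. Every function $\mu(g,\cdot)$ is constant modulo these primes on each of the three sets, so $W\trianglelefteq P$.

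By \eqref{mu}, $W$ contains the involution of $V_R$. Hence $\bar W$ contains the normal closure $W_0$ of $y^2$ in $H$. Since $\sigma\in W_0y$, there are $h\in W$ and $r\in V_R$ with $\bar h\bar r=\sigma$. Then $g=hr$ has the required properties.

\medskip\noindent{\bf Case 3.} $V_R\cong\Z_2^3$ or $Q_8$.

Here $c$ is $1$ or a prime $p$, and $\eps$ is trivial. If $\bar R=\bar T$, take $f=1$. Assume that $\bar R\ne\bar T$.

A central involution $z$ of $\bar G$ centralises the regular groups $\bar R$ and $\bar T$, so it lies in both. On the four orbits of $z$, both induce the regular Klein group. Label these orbits by a map $\xi\colon\Delta\to\F_2^2$ with $\xi(e)=0$. For $F\colon\F_2^2\to\F_2$, let $z^F$ be the permutation $\delta\mapsto z^{F(\xi(\delta))}\delta$.

Every automorphism of $\bar R/\sg z$ lifts to $\bar R$. So there is an isomorphism $\theta\colon\bar R\to\bar T$ that respects the action on the four orbits. The map $re\mapsto\theta(r)e$ has the form $z^F$ and conjugates $\bar R$ to $\bar T$. If $r\in\bar R$ induces translation by $a$, then
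\[
r^{-1}z^Frz^F=z^{F(\cdot+a)+F}.
\]
Hence $z^F$ normalises $\bar R$ when $F$ is affine. The affine functions have index $2$ among all functions, so $\bar T=z^F\bar Rz^F$ for \emph{every} non-affine $F$.

Taking $F=x_1x_2$, we see that $\bar G_e=\{z^\ell:\ell\text{ linear}\}\cong\Z_2^2$. We also see that if $r\in\bar R$ and $t\in\bar T$ both map $e$ to $\delta$, and $\xi(\delta)=(a_1,a_2)$, then $r^{-1}t=z^{\ell_\delta}$ with $\ell_\delta=a_2x_1+a_1x_2$.

Let $L\le\bar G_e$ be the image of the kernel of $\mu(\cdot,e)$ on $P_e$. Since $\Z_c^*$ is cyclic, so is $\bar G_e/L$. Hence $z^\ell\in L$ for some $\ell\ne0$. Choose $a$ with $\ell(a)=1$, let $F$ be the indicator of $a$, and put $f=z^F$. This $f$ is admissible.

On any two points $F$ agrees with a linear function, so condition (a) of Proposition~\ref{criterion} can always be met. Condition (b) needs checking only when $c=p$, $L=\sg{z^\ell}$ and, say, $\delta\sim_pe$. Then $v(\delta)=1$, so \eqref{mu} gives $z^{\ell_\delta}\in L$. Thus $\ell_\delta\in\{0,\ell\}$, which forces $\ell(\xi(\delta))=0$. It follows that $f$ agrees on $\delta$ and $\delta'$ with $z^\ell$ if $\xi(\delta')=a$, and with $1$ otherwise. Both elements lie in $L$, so Proposition~\ref{criterion} applies.

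\medskip\noindent{\bf Case 4.} $R\cong\Z_2^4$.

By coordinates for $R$ we mean a bijection $x=(x_1,\dots,x_4)$ from the point set to $\F_2^4$ under which $R$ is the translation group. A central involution of the $2$-group $G$ lies in $R\cap T$. Factoring it out and repeating, we obtain coordinates $x$ for $R$ and $x'$ for $T$ with
\[
x_i'=x_i+F_i(x_1,\dots,x_{i-1}).
\]
We may add to any coordinate an affine function of the earlier coordinates of the same system. In particular we may take $F_1=F_2=0$. The permutation $\phi$ defined by $x\circ\phi=x'$ satisfies $T=\phi^{-1}R\phi$, and it moves exactly the points where $F_3$ or $F_4$ is nonzero. We claim that the support of $\phi$ can be made a proper subset of an affine hyperplane.

If $F_3$ is affine, we make it zero. Every Boolean function of three variables differs from an affine function in at most two places. So we can make the support lie in an affine plane.

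If $F_3$ is not affine, write $F_4=A(x_1,x_2)+x_3B(x_1,x_2)$. We can change $F_4$ by any combination of $1,x_1,x_2,x_3,x_3'$. Hence we may assume that $A=0$ and that $B$ vanishes outside two distinct points $a,a'\in\F_2^2$. Next we change $x_3'$ so that $F_3$ is the indicator of $a$. The support now lies in the hyperplane $(x_1,x_2)\in\{a,a'\}$, and it misses the points with $(x_1,x_2)=a'$ and $x_3=0$. This proves the claim.

Given three points, the hyperplane or its complement contains at most one of them. So some translate of the support avoids all three; that is, $r\phi r^{-1}$ fixes them for some $r\in R$. Then $(\phi^{-1}r\phi)r^{-1}\in G$ agrees with $\phi^{-1}$ on these points. Hence $\phi\in G^{(3)}$.
\end{proof}

\section{An application to digraphs}

The $2$-closure does not pass well to quotients (see the discussion in \cite{DM}). We therefore prove a stronger statement, which does.

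\begin{prop}\label{derived}
Let $(R,T)$ be a reduced pair of isomorphic regular groups in $\M_0$, let $G=\sg{R,T}$, and let $\omega_0$ be a point. Then $G$ is solvable, and there is a permutation $\gamma$ that fixes setwise every orbit of $D=[G_{\omega_0},G_{\omega_0}]$ and such that $\gamma R\gamma^{-1}$ is conjugate to $T$ in $G$.
\end{prop}

\begin{proof}
Conjugating $\gamma$ by elements of $R$ shows that the choice of $\omega_0$ is immaterial. We use induction on $|R|$. If $|R|$ divides $4$, then $R=T$. If $G=H$ as in Lemma~\ref{twelve}, take $\gamma=\sigma\iota$ and apply Lemma~\ref{invert} with $a=b$.

Otherwise Proposition~\ref{tower} gives a block system $\Delta$ with blocks of odd prime size $p$. By induction $\bar G$ is solvable, so Section~\ref{tools} applies with $c=p$, and $G$ is solvable. Induction also gives an admissible $f$ that preserves the orbits of $[\bar G_e,\bar G_e]$. Thus for each $\delta\in\Delta$ there is $h_\delta\in[P_e,P_e]$ with $\bar h_\delta\delta=f\delta$, and $\mu(h_\delta,e)=1$. Let $\omega_0=(e,0)$, and define $\gamma$ by \eqref{gamma}.

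Take a point $\omega=(\delta,x)$ and put $\eta=f\delta$. Then $h_\delta\in D$, and
\[
h_\delta(\omega)=(\eta,\mu(h_\delta,\delta)x),\qquad\gamma(\omega)=(\eta,v(\eta)x).
\]
If $\mu(h_\delta,\delta)=v(\eta)$, we are done. Suppose not. Then $\eta\not\sim_pe$, since otherwise $\delta\sim_pe$ and both numbers would be $1$. So there is $w\in N$ with $w(e)=0$ and $w(\eta)\neq0$.

Let $r\in V_R$ satisfy $\bar re=\delta$, and put $t=\gamma r\gamma^{-1}\in V_T$ and $\delta^*=\bar r^{-1}e$. The element $h=t\,h_{\delta^*}r^{-1}\in P$ satisfies
\[
\bar he=\bar tf\delta^*=f\bar r\delta^*=e,\qquad\bar h\delta=\bar te=\eta,\qquad\mu(h,\delta)=v(\eta),
\]
where the last equality follows from \eqref{mu}. Therefore $g=hh_\delta^{-1}\in P_e$ fixes $\eta$, and $\mu(g,\eta)\ne1$.

Both $g$ and $w$ fix $\omega_0$, so their commutator $g\cdot w-w$ lies in $D$. Its value at $\eta$ is $(\mu(g,\eta)-1)w(\eta)\ne0$. Hence the block $\{\eta\}\times\Z_p$ lies in a single orbit of $D$. This orbit contains $h_\delta(\omega)$ and $\gamma(\omega)$, and so it contains $\omega$.
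\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
The permutation $\gamma$ of Proposition~\ref{derived} agrees with an element of $G$ on every pair $(\omega_0,\omega)$. As $R$ is transitive and $\gamma R\gamma^{-1}\le G$, the same holds for all pairs. So $\gamma\in G^{(2)}$, and Lemma~\ref{babai} applies.
\end{proof}

Theorem~\ref{binary} combines with \cite[Theorem 2]{Palfy2026}, and with the known cases $Q_8$ and $A_4$ recorded there, to give the following. The nonabelian DCI-groups that are not direct products of two nontrivial groups of coprime orders are exactly $Q_8$, $A_4$, $D_{2m}$ and $\Dic_{4m}$, with $m>1$ odd and square-free.

\section{Groups that are not CI-groups}

In this section ``CI-group'' refers to ternary relational structures. The first two lemmas are standard.

\begin{lem}\label{sections}
Subgroups and quotients of CI-groups are CI-groups.
\end{lem}

\begin{proof}
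Let $K\le R$, and take two isomorphic Cayley structures on $K$, or on $R/K$ if $K$ is normal. Replace each relation by the union of its left translates in $R^3$, or by its full preimage, respectively. Add to both structures the relation $\{(x,x,xk):x\in R,\ k\in K\}$. This gives isomorphic Cayley structures on $R$. An automorphism of $R$ mapping one to the other preserves $K$, and induces the required automorphism of $K$ or $R/K$.
\end{proof}

\begin{lem}\label{twopoint}
Let $G$ be transitive with a block system $\B$, possibly of singletons. Suppose that the pointwise stabiliser of some two points fixes every block. Then $G^{(3)}$ induces $G^\B$ on $\B$. In particular, if $G$ has isomorphic regular subgroups $R$ and $T$ such that $R^\B$ and $T^\B$ are distinct normal subgroups of $G^\B$, then $R$ is not a CI-group.
\end{lem}

\begin{proof}
After multiplying by an element of $G$, an element of $G^{(3)}$ fixes the two points. It then preserves the orbits of their stabiliser, and so fixes every block.
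\end{proof}

The case of singletons is due to Wielandt \cite[Theorem 5.12]{Wielandt}. The next two lemmas contain known obstructions \cite{Dobson2003,DS,DMMS}, for which we give short proofs.

\begin{lem}\label{small}
None of $\Z_{p^2}$ and $\Z_p^2$ ($p$ an odd prime), $\Z_8$, $\Z_4\times\Z_2$, and the dihedral groups of order $4j$ ($j\ge2$) is a CI-group.
\end{lem}

\begin{proof}
In each row below, the maps shown form a group $G$, and the last column gives two regular subgroups isomorphic to the group in the first column.
\[
\begin{array}{llll}
\text{group}&\text{points}&\text{maps}&\text{subgroups}\\ \hline
\Z_{p^2}&\Z_{p^2}&(1+p)^cx+a&\sg{x+1},\ \sg{(1+p)x+1}\\
\Z_8&\Z_8&5^cx+a&\sg{x+1},\ \sg{5x+1}\\
\Z_p^2&\Z_p^2&(x+a,\,y+cx+b)&c=0,\ \ c=a\\
\Z_4\times\Z_2&\Z_4\times\Z_2&(x+2cy+a,\,y+b)&c=0,\ \ c=b\\
D_{4j}&\Z_{2j}\times\Z_2&((-1)^cx+a,\,y+b)&b\equiv c,\ \ b\equiv a+c\pmod 2
\end{array}
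\]
The order of a point stabiliser is the smallest prime divisor of $|G|$. So some two points have trivial stabiliser, and both subgroups are normal. Apply Lemma~\ref{twopoint}.
\end{proof}

The group in the next lemma is the inner holomorph of a Frobenius group, whose use here comes from \cite[Section 7]{DMMS}. Let $\alpha\in\F_q^*$ have order $r\ge3$. Define $W_0$, $W_1$, $\rho$ and $\hat\alpha$ on $\Z_r\times\F_q$ by the formulas of Section~3, and put $H_0(\alpha)=(W_0+W_1)\rtimes\sg{\rho,\hat\alpha}$.

\begin{lem}\label{frobenius}
The group $H_0(\alpha)$ is $3$-closed. For every integer $a$, the group $\F_q\rtimes\Z_r$ in which a generator acts as $\alpha^a$ is not a CI-group.
\end{lem}

\begin{proof}
Let $\phi\in H_0(\alpha)^{(3)}$. The action on the fibres $\{i\}\times\F_q$ is regular, so we may assume that $\phi$ fixes each fibre. The group $\F_q\rtimes\sg\alpha$ induced on a fibre is $3$-closed by Lemma~\ref{twopoint}. Hence $\phi(i,x)=(i,\lambda_ix+b_i)$ with $\lambda_i\in\sg\alpha$. Multiplying by an element of $H_0(\alpha)$, we may assume that $\lambda_0=1$ and $b_0=b_1=0$.

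Let $j\ne0,1$. The triples of values $(w(0),w(1),w(j))$ with $w\in W_0+W_1$ are the solutions of $x_j=Ax_0+Bx_1$, where
\[
A=\frac{\alpha-\alpha^j}{\alpha-1}\neq0,\qquad B=\frac{\alpha^j-1}{\alpha-1}\neq0.
\]
They form an orbit of the stabiliser of the fibres, so $\phi$ preserves this equation. This forces $b_j=0$ and $\lambda_j=\lambda_1=1$. Thus $\phi=1$.

The regular subgroups $W_0\sg{\rho\hat\alpha^a}$ and $W_1\sg{\rho\hat\alpha^{a+1}}$ are both isomorphic to the given group. They are not conjugate, because their Sylow subgroups $W_0$ and $W_1$ are distinct and normal in $H_0(\alpha)$.
\end{proof}

We come to the new obstructions. Part~\eqref{n1} includes a computer-free proof of the result of \cite{DS} on $\Z_2^5$.

\begin{prop}\label{new}
None of the following is a CI-group:
\begin{enumerate}
\item\label{n1} $\Z_2^3\times\Z_{p_1}\times\Z_{p_2}$, for any primes $p_1,p_2$, not necessarily odd or distinct;
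\item\label{n2} $Q_8\times\Z_{pq}$, for distinct odd primes $p,q$;
\item\label{n3} $\Z_2^2\times\Z_{p_1p_2p_3}$, for distinct odd primes $p_1,p_2,p_3$;
\item\label{n4} $\Dic_{12p}$, for a prime $p\ge5$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{n1} Write the points as $(x_1,x_2,y,u_1,u_2)$, with $x=(x_1,x_2)\in\F_2^2$, $y\in\F_2$ and $u_i\in\Z_{p_i}$. Let $R$ be the translation group. Let $T$ be the translation group in the coordinates $(x_1,x_2,y+x_1x_2,u_1',u_2')$, where $u_i'=u_i+x_iy$ if $p_i=2$, and $u_i'=(-1)^{x_i}u_i$ otherwise. Let $G$ consist of all maps
\begin{gather*}
x\mapsto x+a,\qquad y\mapsto y+k_2x_1+k_1x_2+b,\\
u_i\mapsto\begin{cases}u_i+k_iy+w_i(x)&\text{if }p_i=2,\\(-1)^{k_i}u_i+w_i(x)&\text{otherwise,}\end{cases}
\end{gather*}
where $a,k\in\F_2^2$, $b\in\F_2$, and the $w_i\colon\F_2^2\to\Z_{p_i}$ are arbitrary.

Substitution shows that $G$ is a group on which $a$ and $k$ are homomorphisms. It contains $R$, on which $k=0$, and $T$, on which $k=a$. Let $\B$ consist of the fibres of $(x,y)$. Then $R^\B$ and $T^\B$ are the kernels of $k$ and $k+a$ on $G^\B$, so they are distinct normal subgroups. An element fixing $(0,0,0,0,0)$ and $(0,0,1,1,1)$ has $a=k=0$ and $b=0$. Apply Lemma~\ref{twopoint}.

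\eqref{n2} Let $\lambda\colon Q_8\to\Z_{pq}^*$ be a homomorphism whose kernel is the centre. Let $G$ act on $Q_8\times\Z_{pq}$ by the maps
\[
(s,u)\mapsto(asb,\lambda(b)u+w(s)),
\]
with $a,b\in Q_8$ and $w$ arbitrary. It contains the left regular representation $R$ of $Q_8\times\Z_{pq}$. It also contains the right regular representation $T$ taken in the coordinates $(s,\lambda(s)u)$. On the fibres of $s$, these induce the left and right regular representations of $Q_8$, which are distinct and normal in the group induced by $G$. An element fixing $(1,0)$ and $(1,1)$ has $a^{-1}=b\in\ker\lambda$, so it fixes every fibre. Apply Lemma~\ref{twopoint}.

\eqref{n3} Let $E=\{0,a_1,a_2,a_3\}\cong\Z_2^2$, and let $\chi_i\colon E\to\{\pm1\}$ be the character with kernel $\{0,a_i\}$. Note that $\chi_1\chi_2\chi_3=1$. Let $G$ act on $E\times\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$ by the maps
\[
s\mapsto s+a,\qquad u_i\mapsto\chi_i(b)u_i+c_i+d_i\chi_i(s),
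\]
with $a,b\in E$ and $c_i,d_i\in\Z_{p_i}$. It contains the translation group $R$ and $T=\gamma R\gamma^{-1}$, where $\gamma(s,(u_i))=(s,(\chi_i(s)u_i))$.

Suppose that $\phi\in G^{(3)}$ satisfies $\phi R\phi^{-1}=T$. We may assume that $\phi$ fixes $0$. Then $\gamma^{-1}\phi$ is a group automorphism. Also $\phi$ preserves the coordinate $s$, as every element of $G$ fixing $0$ does. So
\[
\phi(s,(u_i))=(s,(\lambda_i\chi_i(s)u_i))
\]
for some units $\lambda_i$. Comparing $\phi$ with an element of $G$ on the points $0$ and $(0,1,1,1)$ gives $b\in E$ with $\lambda_i=\chi_i(b)$ for all $i$.

Now take three points with $s$-coordinates $a_1,a_2,a_3$ such that, whenever $\{i,j,l\}=\{1,2,3\}$, the points over $a_j$ and $a_l$ have different $u_i$-coordinates. Since $\chi_i(a_j)=\chi_i(a_l)=-1$, the map $\phi$ multiplies this difference by $-\lambda_i$. An element of $G$ with parameter $b'$ multiplies it by $\chi_i(b')$. Hence there is $b'$ with $\chi_i(b+b')=-1$ for all three $i$, contrary to $\chi_1\chi_2\chi_3=1$.

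\eqref{n4} Let ${\rm sgn}\colon H\to\{\pm1\}$ have kernel $H_0$. Let $G$ act on $Y\times\Z_p$ by the maps
\[
(\delta,u)\mapsto(h\delta,{\rm sgn}(h)u+a),\qquad h\in H,\ a\in\Z_p.
\]
The preimages of $R^*$ and $T^*$ are regular subgroups isomorphic to $\Dic_{12p}$. They are not conjugate in $G$, since $R^*$ and $T^*$ are not conjugate in $H$. So it suffices to show that $G$ is $3$-closed.

An element of $G^{(3)}$ preserves the fibres of both coordinates, and so has the form $(\phi,\psi)$. Here $\psi\in D_{2p}^{(3)}=D_{2p}$ by Lemma~\ref{twopoint}, and we may assume that $\psi=1$. An element of $G$ that agrees with $(\phi,1)$ on $(\delta_1,0)$, $(\delta_2,1)$ and $(\delta_3,0)$ has $a=0$ and $h\in H_0$. Therefore $\phi\in H_0^{(3)}$, and $H_0^{(3)}=H_0$ by Lemma~\ref{frobenius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Proposition~\ref{sufficient}. Let $R$ be a CI-group. By Lemma~\ref{sections}, no section of $R$ appears in Lemma~\ref{small}, Lemma~\ref{frobenius} or Proposition~\ref{new}.

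By Lemma~\ref{small}, the nontrivial Sylow subgroups of odd order have prime order, and every subgroup of order $8$ is $\Z_2^3$ or $Q_8$. A group of order $16$ has an abelian subgroup of order $8$, and a subgroup $\Z_2^3$ cannot meet a subgroup $Q_8$ in four elements. Hence $Q_8$ lies in no subgroup of order $16$. So a Sylow $2$-subgroup $V$ is $\Z_4$, $Q_8$ or $\Z_2^d$, and $d\le4$ by Proposition~\ref{new}\,\eqref{n1}.

Suppose that an element of odd prime order $r$ normalises a $2$-subgroup $Q$ without centralising it. Then it acts nontrivially on an irreducible summand of $Q/\Phi(Q)$. This gives a section $\F_q\rtimes\Z_r$, contrary to Lemma~\ref{frobenius}. By Frobenius' normal complement theorem, $R=U\rtimes V$, where $U$ has odd square-free order $n$. In particular $U$ is solvable. If $p$ and $r$ are prime divisors of $n$ with $r\mid p-1$, then a Hall subgroup of order $pr$ contradicts Lemma~\ref{frobenius}. So $\gcd(n,\varphi(n))=1$ and $U$ is cyclic.

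If $V$ has an element of order $4$, then Lemma~\ref{frobenius} with $r=4$ shows that every prime $p\mid n$ is congruent to $3$ modulo $4$. So in all cases $V$ acts on each Sylow subgroup of $U$ through $\{\pm1\}$. If $|V|\le2$, we are in part~\eqref{m1}. If $V\cong\Z_4$, then $R\cong\Z_k\times\Dic_{4m}$, and Proposition~\ref{new}\,\eqref{n4} puts us in part~\eqref{m2}.

Finally, let $V$ be noncyclic. A nontrivial action on some $\Z_p$ would give a section $\Z_2\times D_{2p}\cong D_{4p}$. So $R\cong\Z_n\times V$, and $\Z_n\times\Z_2^2$ is a quotient of $R$. Lemma~\ref{frobenius} with $q=4$ gives $3\nmid n$, and Proposition~\ref{new}\,\eqref{n3} shows that $n$ has at most two prime divisors. This gives part~\eqref{m3} when $|V|=4$.

If $|V|=8$, then $n$ has at most one prime divisor, by Proposition~\ref{new}\,\eqref{n1} and~\eqref{n2}. If $V\cong\Z_2^3$, then also $n\ne7$, by Lemma~\ref{frobenius} with $q=8$. This gives parts~\eqref{m4} and~\eqref{m5}. If $V\cong\Z_2^4$, then Proposition~\ref{new}\,\eqref{n1} with $p_1=2$ gives $n=1$, which is part~\eqref{m6}.
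\end{proof}

\end{document}
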